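\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}

\begin{document}
\title[restricted centralizers of word values]{Profinite groups with restricted centralizers of word values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $w$ be an arbitrary group word, ordinary or profinite. We prove that if all $w$-values in a profinite group $G$ have open centralizers, then so does the subgroup $w(w(G))$. If the centralizers of $w$-values are only assumed to be finite or open, we obtain an open subgroup $T$ with $w(w(T))\leq Z(T)$, provided that some $w$-value has infinite order or the $w$-values generate a locally finite group. No proviso is needed for ordinary non-commutator words or for profinite words in one variable. This gives a common proof of Shalev's theorem and of the theorems of Acciarri and Shumyatsky on $\pi$-elements and on $n$th powers, and in the last case shows that $T/Z(T)$ has exponent dividing $n^2$. The second application of $w$ cannot be omitted: even for powers, $w(G)$ need not be virtually prosoluble.
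\end{abstract}

\maketitle

\section{Introduction}

The elements of a subset of a profinite group are said to have restricted centralizers if each of these centralizers is finite or open. The subject began with Shalev's theorem \cite{shalev}: when the subset is the whole group, the group is virtually abelian, that is, it has an open abelian subgroup. Detomi, Morigi and Shumyatsky \cite{dms1} took for the subset the values of a multilinear commutator word $w$ and proved that the verbal subgroup $w(G)$ is virtually abelian. Uniform commutators were treated in \cite{dms2}. Two further cases are due to Acciarri and Shumyatsky \cite{as1,as2}.

\begin{theorem}[\cite{as1,as2}]\label{old}
Let $G$ be a profinite group, $\pi$ a set of primes and $n$ a positive integer.
\begin{enumerate}
\item If the $\pi$-elements of $G$ have restricted centralizers, then some open subgroup of $G$ is the direct product of an abelian pro-$\pi$ group and a pro-$\pi'$ group.
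\item If the $n$th powers in $G$ have restricted centralizers, then $G/Z(T)$ has finite exponent for some open normal subgroup $T$.
\end{enumerate}
\end{theorem}

The paper \cite{as1} raises the general problem of finding the subsets for which restricted centralizers force a special structure on $G$. Here we consider it for the set of values of an arbitrary word. The difficulty is that the usual Baire category argument bounds the conjugacy classes of the values $w(g_1,\dots,g_k)$ only when the $g_i$ lie in certain cosets of an open subgroup. For a general word one does not know how to pass from the cosets to the subgroup. We avoid cosets by evaluating the word at elements that already have finite conjugacy classes.

By a \emph{word} $w=w(x_1,\dots,x_k)$ we mean an element of the free profinite group on $x_1,\dots,x_k$. It is \emph{ordinary} if it lies in the abstract free group. Subgroups of profinite groups are closed unless they are called abstract, and $w(G)$ is the subgroup generated by the $w$-values. We write $\Delta(G)$ for the abstract subgroup formed by the elements with open centralizer.

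\begin{theorem}\label{main1}
Let $w$ be a word, $G$ a profinite group and $K$ the closure of $\Delta(G)$. If all values of $w$ at elements of $K$ lie in $\Delta(G)$, then $C_G(w(K))$ is open. In particular, if every $w$-value in $G$ has open centralizer, then $C_G(w(w(G)))$ is open.
\end{theorem}

One consequence is that \emph{a profinite group $G$ satisfies a nontrivial law if and only if the abstract group $G/\Delta(G)$ does}. Indeed, let $w$ be a nontrivial law of $G/\Delta(G)$, and let $m$ be the index of $C_G(w(w(G)))$. Substituting into $w$ copies of $w$ in disjoint sets of variables gives a nontrivial word $v$, and $[v,y^m]$ is a law of $G$, where $y$ is a new variable.

Next we allow finite centralizers.

\begin{theorem}\label{main2}
Let $w$ be a word and $G$ a profinite group in which the $w$-values have restricted centralizers. Assume that either some $w$-value has infinite order, or the abstract subgroup generated by the $w$-values is locally finite. Then $G$ has an open normal subgroup $T$ such that $w(w(T))\leq Z(T)$.
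\end{theorem}

Thus $T/Z(T)$ is an extension of a group satisfying the law $w$ by another such group. Compact torsion groups are locally finite by Zelmanov's theorem \cite{zelmanov}, so the additional assumption holds for all words if $G$ is torsion, and clearly also if $G$ is torsion-free. It holds for all $G$ if $w$ is an ordinary word in which some variable has exponent sum $n\neq0$. Indeed, all $n$th powers are then $w$-values, so either some value has infinite order or $G$ is torsion.

The words in one variable are the powers $x^\lambda$ with $\lambda\in\widehat{\mathbb Z}=\prod_p\mathbb Z_p$. For them the additional assumption can be removed.

\begin{theorem}\label{main3}
Let $\lambda\in\widehat{\mathbb Z}$, and let $G$ be a profinite group in which $C_G(x^\lambda)$ is finite or open for every $x\in G$. Then $G$ has an open normal subgroup $T$ such that $x^{\lambda^2}\in Z(T)$ for every $x\in T$.
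\end{theorem}

The case $\lambda=1$ is Shalev's theorem. If $\lambda$ has component $1$ at the primes in $\pi$ and $0$ at the others, then the elements $x^\lambda$ are precisely the $\pi$-elements, and $\lambda^2=\lambda$. So all $\pi$-elements of $T$ are central, and the Schur--Zassenhaus theorem gives Theorem \ref{old}(1). For $\lambda=n$ we obtain Theorem \ref{old}(2), with the new information that $T/Z(T)$ has exponent dividing $n^2$, whatever the group $G$.

The results of \cite{shalev,dms1} might suggest that $w(w(T))$ can be replaced by $w(T)$, or at least that $w(G)$ is always virtually abelian. This fails badly, already for powers. Below, $T^n$ is the subgroup generated by the $n$th powers in $T$.

\begin{theorem}\label{main4}
Let $H$ be a nontrivial finite group of exponent $e$, let $p$ be a prime not dividing $e$, and put $n=p^2e$. There is a profinite group $G$ in which every $n$th power has open centralizer, while for every open subgroup $T$ of $G$
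\begin{enumerate}
\item some subgroup of $T^n$ maps onto an infinite Cartesian power of $H$;
\item $T/Z(T)$ has an element of order $p^3$.
\end{enumerate}
\end{theorem}

For $H=A_5$ the subgroup $G^n$ is not virtually prosoluble. For $|H|=2$ the exponent of $T/Z(T)$ is at least $(n/2)^{3/2}$, to be compared with the upper bound $n^2$.

Our results do not settle the problem for all words. The following case is left open.
\medskip

\noindent{\it Does Theorem \ref{main2} remain true when all $w$-values have finite order but generate an abstract subgroup that is not locally finite?}
\medskip

Theorem \ref{main1} is proved in Section 2, by an elementary argument. Theorems \ref{main2} and \ref{main3} are proved in Section 3, where results depending on the classification of finite simple groups are used. Section 4 contains the construction for Theorem \ref{main4}.

\section{Proof of Theorem \ref{main1}}

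Fix a word $w=w(x_1,\dots,x_k)$ and a profinite group $G$. For $X\subseteq G$ we denote by $X^{(k)}$ the set of $k$-tuples with entries in $X$. Tuples are multiplied entrywise. The map $\mathbf g\mapsto w(\mathbf g)$ is continuous and commutes with continuous homomorphisms, and $w(\mathbf g)$ lies in the subgroup generated by the entries of $\mathbf g$.

Say that two tuples $\mathbf a$ and $\mathbf b$ \emph{commute} if every entry of $\mathbf a$ commutes with every entry of $\mathbf b$. In that case multiplication is a homomorphism $\langle\mathbf a\rangle\times\langle\mathbf b\rangle\to G$, and hence
\begin{equation}\label{prod}
w(\mathbf a\mathbf b)=w(\mathbf a)w(\mathbf b).
\end{equation}
We also need a relative form of this identity.

\begin{lemma}\label{three}
Let $A$ and $B$ be normal subgroups of $G$ with $[A,B]=1$. If $\mathbf a\in A^{(k)}$, $\mathbf b\in B^{(k)}$ and $\mathbf g\in G^{(k)}$, then
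$$w(\mathbf a\mathbf b\mathbf g)=w(\mathbf a\mathbf g)\,w(\mathbf g)^{-1}\,w(\mathbf b\mathbf g).$$
\end{lemma}

\begin{proof}
Form $(A\times B)\rtimes G$, with $G$ acting by conjugation. The maps sending $(a,b,g)$ to $ag$, to $bg$ and to $abg$ are continuous homomorphisms into $G$. The value of $w$ at the tuple $(\mathbf a,\mathbf b,\mathbf g)$ has the form $(\alpha,\beta,w(\mathbf g))$. Applying the three homomorphisms we get
$$w(\mathbf a\mathbf g)=\alpha w(\mathbf g),\qquad w(\mathbf b\mathbf g)=\beta w(\mathbf g),\qquad w(\mathbf a\mathbf b\mathbf g)=\alpha\beta w(\mathbf g),$$
and the identity follows.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{hump}
Let $S$ be a closed subset of $G^{(k)}$ that contains the product of any two commuting tuples from $S$. Suppose that $w(\mathbf s)\in\Delta(G)$ for all $\mathbf s\in S$. Then $G$ has an open normal subgroup $N$ that centralizes $w(\mathbf h)$ for every $\mathbf h\in S$ with entries in $\Delta(G)\cap N$.
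\end{lemma}

\begin{proof}
Suppose that there is no such $N$. We construct open normal subgroups $G=N_1\geq N_2\geq\cdots$ as follows. Given $N_i$, choose a tuple $\mathbf h_i\in S$ with entries in $\Delta(G)\cap N_i$ and an element $t_i\in N_i$ such that $[w(\mathbf h_i),t_i]\neq1$. The entries of $\mathbf h_i$ have open centralizers, so there is an open normal subgroup $N_{i+1}\leq N_i$ which centralizes all of them and satisfies
\begin{equation}\label{seen}
[w(\mathbf h_i),t_i]\notin N_{i+1}.
\end{equation}
The tuples $\mathbf h_i$ commute pairwise, whence $\mathbf h_1\cdots\mathbf h_i\in S$ for all $i$. The sets $S\cap\mathbf h_1\cdots\mathbf h_iN_{i+1}^{(k)}$ are therefore nonempty. They are closed and form a descending chain, so some tuple $\mathbf s$ lies in all of them. Put $x=w(\mathbf s)$. By (\ref{prod}),
$$x\equiv w(\mathbf h_1)\cdots w(\mathbf h_i)\pmod{N_{i+1}}.$$
The element $t_i$ centralizes the first $i-1$ factors on the right. Hence (\ref{seen}) shows that $x^{t_i}\not\equiv x$ modulo $N_{i+1}$. On the other hand, for $j>i$ we have $t_j\in N_{i+1}$, and so $x^{t_j}\equiv x$ modulo $N_{i+1}$. Thus the conjugates $x^{t_1},x^{t_2},\dots$ are pairwise distinct, contrary to $x\in\Delta(G)$.
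\end{proof}

The lemma also applies to sets that are not defined as sets of word values. For example, take $w=x_1$ and let $S$ be the set of solutions of $x^n=1$. If all solutions have open centralizers, then those lying in a suitable open normal subgroup $N$ are central in $N$.

\begin{proof}[Proof of Theorem \ref{main1}]
Let $N$ be the subgroup given by Lemma \ref{hump} for $S=K^{(k)}$. As $N$ is open, $\Delta(G)\cap N$ is dense in $K\cap N$. By continuity, $N$ centralizes $w(K\cap N)$.

Choose a finite set $F\subseteq\Delta(G)$ with $K=F(K\cap N)$, and let $A$ be its normal closure in $G$. Then $A$ is generated by finitely many elements of $\Delta(G)$, so $C_G(A)$ is open. Hence $B=K\cap N\cap C_G(A)$ is normal in $G$ and open in $K\cap N$. Choose a finite set $F'\subseteq K\cap N$ with $K\cap N=BF'$.

Every tuple in $K^{(k)}$ can now be written as $\mathbf a\mathbf b\mathbf g$, where $\mathbf a$, $\mathbf b$ and $\mathbf g$ have entries in $F$, $B$ and $F'$, respectively. Lemma \ref{three} gives
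$$w(\mathbf a\mathbf b\mathbf g)\in w(\mathbf a\mathbf g)\,w(K\cap N).$$
There are only finitely many elements $w(\mathbf a\mathbf g)$, and by hypothesis they have open centralizers. The intersection of these centralizers with $N$ is an open subgroup centralizing $w(K)$.

Finally, if all $w$-values in $G$ have open centralizers, then $w(G)\leq K$, and so $w(w(G))\leq w(K)$.
\end{proof}

\section{Proofs of Theorems \ref{main2} and \ref{main3}}

To prove either theorem it is enough to find an open subgroup $N$ such that all values of $w$ at elements of $N$ have open centralizers. For then $C_N(w(w(N)))$ is open by Theorem \ref{main1}, and any open normal subgroup $T$ of $G$ contained in it satisfies $w(w(T))\leq Z(T)$. The tools we use to find $N$ are those applied to finite centralizers in \cite{as1,dms2}. For Sylow theory in profinite groups see \cite[Chapter 2]{rz}.

The first lemma is \cite[Lemma 3.1]{as1}. We include its short proof.

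\begin{lemma}\label{locnil}
In an infinite, residually finite, locally nilpotent group $R$ all centralizers of elements are infinite.
\end{lemma}

\begin{proof}
If $C_R(x)$ is finite, choose a normal subgroup $M$ of finite index meeting it trivially, and let $1\neq y\in M$. The nontrivial normal subgroup $M\cap\langle x,y\rangle$ of the nilpotent group $\langle x,y\rangle$ meets the centre of that group nontrivially, a contradiction.
\end{proof}

We require two theorems on finite groups. A finite group with a fixed-point-free automorphism is soluble \cite{rowley}. The Fitting height of a finite soluble group is bounded in terms of the order of a Carter subgroup, that is, of a self-normalizing nilpotent subgroup \cite{dade}.

\begin{lemma}\label{top}
Let $m$ be a positive integer and $L$ an infinite profinite group. Suppose that every finite continuous quotient of $L$ is an image of a finite group having a fixed-point-free automorphism of order dividing $m$. Then $L$ has characteristic subgroups $L^-\leq L^+$ such that $L^+$ is open and $L^+/L^-$ is infinite and pronilpotent.
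\end{lemma}

\begin{proof}
If $\alpha$ is a fixed-point-free automorphism of a finite group $U$, then $U\rtimes\langle\alpha\rangle$ is soluble and $\langle\alpha\rangle$ is a Carter subgroup of it. So the finite continuous quotients of $L$ are soluble, of Fitting height at most some number $h$ depending only on $m$. Put $L_0=L$, and let $L_{i+1}$ be the intersection of the terms of the lower central series of $L_i$. Then $L_h=1$. Take $L^+=L_i$ and $L^-=L_{i+1}$, where $i$ is the least index for which $L_i/L_{i+1}$ is infinite.
\end{proof}

\begin{proposition}\label{locfin}
Let $V$ be an infinite, locally finite, normal abstract subgroup of a profinite group $G$. Then $G$ has an open normal subgroup $N$ such that $C_V(x)$ is infinite for every $x\in V\cap N$.
\end{proposition}

\begin{proof}
We may assume that $C_V(a)$ is finite for some $a\in V$. Choose an open normal subgroup $M$ of $G$ with $M\cap C_V(a)=1$. Put $U=V\cap M$ and let $L$ be the closure of $U$, an infinite group. Every finite subset of $U$ lies in a finite $a$-invariant subgroup of $U$, on which $a$ acts fixed-point-freely. Thus Lemma \ref{top} applies to $L$. Let $N\leq M$ be an open normal subgroup of $G$ with $N\cap L\leq L^+$.

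Set $Y=U\cap L^+$, so that $V\cap N\leq Y$. The image $R$ of $Y$ in $L^+/L^-$ is dense and hence infinite. Being a locally finite abstract subgroup of a pronilpotent group, $R$ is locally nilpotent and residually finite. By Lemma \ref{locnil}, the image of any $x\in Y$ has infinite centralizer in $R$. Therefore $x$ lies in finite subgroups of $Y$ in whose images it has arbitrarily large centralizers. In a finite group the order of the centralizer of an element does not increase on passing to a quotient. It follows that $C_Y(x)$ is infinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Suppose that a $w$-value $a$ has infinite order. Then $N=C_G(a)$ is infinite and hence open. Every element of $N$ centralizes $\langle a\rangle$, so all $w$-values lying in $N$ have open centralizers, as required.

Suppose now that the abstract subgroup $V$ generated by the $w$-values is locally finite. If $V$ is finite, all $w$-values have finite conjugacy classes and we take $N=G$. Otherwise take $N$ as in Proposition \ref{locfin}. The values of $w$ at elements of $N$ lie in $V\cap N$, so their centralizers are infinite and hence open.
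\end{proof}

In the next proof we use the following standard fact. If a finite $p$-group acts on a pro-$p'$ group $M$, then its fixed points in a quotient of $M$ by an invariant normal subgroup are images of fixed points in $M$. This follows from the finite case \cite[Theorem 6.2.2]{go} by passing to inverse limits.

\begin{proof}[Proof of Theorem \ref{main3}]
Put $w=x^\lambda$. Since $x^{\lambda^2}\in w(w(T))$ for $x\in T$, it is again enough to find $N$ as at the beginning of this section. We may assume that $G$ is infinite and, by Theorem \ref{main2}, that all $w$-values have finite order. We make two observations.

(a) \emph{If $C_G(x^\lambda)$ is finite, then $\langle x\rangle$ contains a $w$-value of prime power order with finite centralizer.} Indeed, $x^\lambda$ is the product of finitely many elements $(x_p)^\lambda$, where $x_p$ is the $p$-part of $x$, and they cannot all have open centralizers.

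(b) \emph{If a $w$-value $d$ is a $p$-element with finite centralizer, then the Sylow $p$-subgroups of $G$ are finite.} Indeed, $d\neq1$, so the $p$-component of $\lambda$ is nonzero. For every $p$-element $y$ the finite group $\langle y^\lambda\rangle$ therefore has finite index in $\langle y\rangle$. So a Sylow $p$-subgroup containing $d$ is torsion. It is locally finite by \cite{zelmanov}, hence locally nilpotent, and hence finite by Lemma \ref{locnil}.

If all $w$-values have open centralizers, we take $N=G$. Otherwise, by (a) and (b), there are a prime $p$, a $p$-element $d$ of finite order and an open normal pro-$p'$ subgroup $L$ such that $C_L(d)=1$. Then $d$ acts fixed-point-freely on all quotients of $L$ by $d$-invariant open normal subgroups. Let $L^+$ and $L^-$ be given by Lemma \ref{top}. We claim that $N=L^+$ has the required property.

If not, then by (a) there is a $w$-value $c\in L^+$ with finite centralizer whose order is a power of a prime $q$. By (b), $G$ has an open normal pro-$q'$ subgroup $M\leq L^+$ with $C_M(c)=1$. Thus $c$ acts fixed-point-freely on the infinite group $ML^-/L^-$. However, in the pronilpotent group $L^+/L^-$ every $q$-element centralizes every pro-$q'$ subgroup. This contradiction completes the proof.
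\end{proof}

\section{Proof of Theorem \ref{main4}}

We first construct finite $p$-groups in which the elements of order $p^3$ are confined to a few cosets of a subgroup of large index. The use of central quotients of wreath products to make a word vanish outside a prescribed set of substitutions is in the spirit of Kleiman's work on varieties \cite{kleiman}. All wreath products below are regular.

\begin{lemma}\label{seed}
There are a finite $p$-group $Q$, a homomorphism $\varphi$ from $Q$ to the additive group of $\mathbb F_p$, and an element $z\in Z(Q)\cap\ker\varphi$ of order $p$ such that
\begin{enumerate}
\item $y^p\in\langle z\rangle$ for all $y\in\ker\varphi$;
\item there are $s,u\in Q$ with $\varphi(s)=\varphi(u)=1$, $s^p=1$ and $u^{p^2}=z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be the direct product of $p$ copies of the field $\mathbb F_p$, and let $\sigma$ be the automorphism of $D$ permuting the factors cyclically. Consider the ring
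$$A=D\oplus Dt\oplus\dots\oplus Dt^p,\qquad td=\sigma(d)t,\qquad t^{p+1}=0.$$
Extend $\sigma$ to an automorphism of $A$ fixing $t$. The set $R=1+At$ is a $\sigma$-invariant $p$-group. Let $Q=R\rtimes\langle s\rangle$, where $s$ has order $p$ and acts as $\sigma$. Define $\varphi$ by $\ker\varphi=R$ and $\varphi(s)=1$. The element $z=1+t^p$ has order $p$ and is central in $Q$.

If $y\in R$ and $y\equiv1+dt$ modulo $At^2$, then
$$y^p=1+(y-1)^p=1+d\,\sigma(d)\cdots\sigma^{p-1}(d)\,t^p=z^{\nu},$$
where $\nu\in\mathbb F_p$ is the product of the coordinates of $d$. This proves (1). Now let $d_0=(1,0,\dots,0)$ and $u=(1+d_0t)s$. Then $u^p$ is a product of the elements $1+\sigma^i(d_0)t$, $0\leq i<p$, and so is congruent to $1+t$ modulo $At^2$. By the displayed formula, $u^{p^2}=z$.
\end{proof}

Let $E_j$ denote the additive group of $j$-tuples over $\mathbb F_p$. Call a tuple \emph{special} if its last coordinate is its only nonzero coordinate.

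\begin{lemma}\label{sparse}
For every $j\geq1$ there are a finite $p$-group $P_j$ and a homomorphism $\rho_j:P_j\to E_j$ such that
\begin{enumerate}
\item $g^{p^2}=1$ whenever $\rho_j(g)$ is not special;
\item some element $u_j$ with $\rho_j(u_j)=(0,\dots,0,1)$ has order $p^3$;
\item every element of $E_j$ is the image of an element of order dividing $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $E=E_{j-1}$, which is trivial when $j=1$. Write the elements of $Q\wr E$ as $g=(q_f)_{f\in E}\,a$, where $q_f\in Q$ and $a\in E$. Those for which $\varphi(q_f)$ is independent of $f$ form a subgroup $W$, and $g\mapsto(a,\varphi(q_f))$ is a homomorphism $W\to E_j$. Its kernel contains the normal subgroup
$$Z_0=\Big\{(z^{c_f})_{f\in E}\ :\ c_f\in\mathbb F_p,\ \sum_fc_f=0\Big\}.$$
Let $P_j=W/Z_0$, and let $\rho_j$ be the induced homomorphism.

To prove (1), take $g\in W$ whose image in $E_j$ is not special. If $a=0$, then all $q_f$ lie in $\ker\varphi$, and $g^{p^2}=1$ by Lemma \ref{seed}. Suppose that $a\neq0$. Then $g^p$ lies in the base group, and each of its coordinates is a product of $p$ of the elements $q_f$ and so belongs to $\ker\varphi$. Hence $g^{p^2}=(z^{c_f})_{f\in E}$ for some $c_f\in\mathbb F_p$. This element commutes with $g$ and with the base group, and therefore with $a$. So $c_f$ is constant on the cosets of $\langle a\rangle$. These cosets have size $p$, whence $\sum_fc_f=0$ and $g^{p^2}\in Z_0$.

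For (2), take $a=0$, $q_0=u$ and $q_f=s$ for $f\neq0$. Then $g^{p^2}$ has one coordinate equal to $z$ and the others trivial, so its image in $P_j$ has order $p$. For (3), take an arbitrary $a$ and let all $q_f$ be equal to the same power of $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
Let $L_j=H\wr P_j$, with base group $B_j$. Extend $\rho_j$ to $L_j$ by making it trivial on $B_j$. Let $G$ be the subgroup of $\prod_{j\geq1}L_j$ consisting of the sequences $(g_j)$ such that, for every $j$, the tuple $\rho_j(g_j)$ is obtained from $\rho_{j+1}(g_{j+1})$ by deleting the last coordinate. This subgroup is closed and contains $\prod_jB_j$.

Let $g=(g_j)\in G$. The tuples $\rho_j(g_j)$ are the initial segments of a single sequence, so at most one of them is special. For all other $j$, Lemma \ref{sparse}(1) gives $g_j^{p^2}\in B_j$, and so $g_j^n=1$. Thus $g^n$ has at most one nontrivial coordinate, and its centralizer is open.

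Let $T$ be an open subgroup of $G$. For some $i$ it contains all elements of $G$ whose first $i$ coordinates are trivial. Fix $j>i$ and define $g\in T$ as follows. Put $g_l=1$ for $l<j$ and $g_j=u_j$. For $l>j$, let $g_l\in P_l$ be an element of order $p$ whose image in $E_l$ has $1$ in position $j$ and $0$ elsewhere. Then $z_j=g^{p^2}$ has order $p$, and its only nontrivial coordinate is $u_j^{p^2}$. The subgroup $B_j$ lies in $T$ and is not centralized by $z_j$. Hence the image of $g$ in $T/Z(T)$ has order $p^3$, which proves (2).

Since $g^n=z_j^e$ and $p$ does not divide $e$, we have $z_j\in T^n$. As $T^n$ is normal in $T$, it contains $[B_j,z_j]$. If $b\in B_j$ has entry $h$ in one coordinate of the base group and is trivial elsewhere, then $[b,z_j]$ has entry $h^{-1}$ in that coordinate. So $[B_j,z_j]$ maps onto $H$. This holds for every $j>i$, and therefore the subgroup $\prod_{j>i}[B_j,z_j]$ of $T^n$ maps onto an infinite Cartesian power of $H$. This proves (1).
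\end{proof}

\end{document}
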